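# The exact order of the intertwining operators normalized by Arthur parameters

Claude

*Autonomous unpublished manuscript*

## Introduction

We compute the order, at every point of the complex plane, of the intertwining operators that Mœglin normalized by means of Arthur parameters. Let $G$ be a classical group over a $p$-adic field, $\pi$ an irreducible representation of $G$, and $\sigma$ a representation of a linear group. Consider the standard operator
$$M(s):\ \sigma|\cdot|^s\rtimes\pi\longrightarrow\sigma^*|\cdot|^{-s}\rtimes\pi .$$
When $\pi$ lies in the packet of an Arthur parameter $\psi$, dividing $M(s)$ by a quotient of $L$-functions attached to $\psi$ gives an operator $N_\psi(s)$. The main theorem of [M1] says that $N_\psi(s)$ is holomorphic for real $s\ge 0$ when $\sigma$ is a self-dual Steinberg representation. This bounds the poles of $M(s)$. The bound is not always attained, since $N_\psi(s)$ can be the zero operator.

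We replace the bound by an equality. Theorem 3.2.1 gives the order of the pole of $M(s)$ for **every Speh representation $\sigma$, every irreducible $\pi$ and every $s\in\mathbb C$**. The formula involves only the Jacquet modules of $\pi$ and the Plancherel measure, and its proof does not use Arthur's classification. For $\pi$ in an Arthur packet it gives the order of $N_\psi(s)$ at every point (Theorem 3.2.3).

In the setting of [M1] the answer is as follows. Let $\sigma=St(\rho,a)$ and $s_0>0$, and put $c=-(a-1)/2-s_0$. Let $d(\pi)$ be the largest number of occurrences of $c$ in a sequence $x_1,\dots,x_r$ of elements of $\{c,c+1,\dots,c+a-1\}$ such that $Jac_{x_1,\dots,x_r}\pi\ne0$. Define $d(\pi^{GL}(\psi))$ in the same way for the representation of the linear group attached to $\psi$. Then
$$\operatorname{ord}_{s_0}N_\psi(s)=d(\pi^{GL}(\psi))-d(\pi).$$

The closest earlier work is [M2]. For $\sigma$ Steinberg and $s_0>0$, it shows that the image of $N_\psi(s_0)$ is zero or irreducible. At the points relevant to the residual spectrum, it expresses the vanishing through that of a member of a larger packet. Hazeltine, Liu and Lo [HLL] use the vanishing of these operators to order the parameters whose packets contain $\pi$. Luo [L] bounds the poles for generic inducing data. Atobe [At] and Bošnjak and Stadler [BS] study the socle and irreducibility of the induced representation for $\pi$ of Arthur type. For linear groups the theory goes back to [MW], and exact pole orders were obtained by Droschl [D1], [D2].

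Several ideas come from elsewhere. The use of leading coefficients follows [KKKO] and [D1]. The invariant $d$ is modelled on the description of Hom spaces over preprojective algebras by maximizing over submodules [BK]. Cutting a Speh representation into a unitary part and a remainder is done in [At].

The proof is an induction that factorizes the operator, as in [M1], but it never uses the parameters of $\pi$. The difficulty lies at the points where $\sigma|\cdot|^s$ is self-dual and $\pi$ is not unitary, which the induction forces us to consider. We do not treat similitude groups, archimedean fields, or products of several Speh representations.

**Contents.** 1. General notation. 2. Reminders on Arthur packets. 3. The normalization and the statement of the theorems. 4. Proof.

## 1. General notation

### 1.1 Words

The group $G$ is symplectic, odd special orthogonal, full even orthogonal, or unitary. It need not be quasi-split. In the unitary case the linear groups are taken over the quadratic extension. Representations are smooth of finite length, and $\times$, $\rtimes$ denote normalized induction.

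For a representation $X$ of a linear group, put $X_z=X|\cdot|^z$. Let $X^*$ be its twist by the outer automorphism, so that $(X\times X')^*=X'^*\times X^*$. For irreducible $X$ this is the contragredient, conjugated in the unitary case.

A *letter* is an irreducible cuspidal representation of a linear group. A sequence of letters $\mathbf x=(\xi_1,\dots,\xi_r)$, possibly empty, is a *word* of $\pi$ if some Jacquet module of $\pi$ has a subquotient $\xi_1\otimes\dots\otimes\xi_r\otimes\pi'$. We use the same term for linear groups, where a word of maximal length is called *complete*. A word is *in* a set if all its letters belong to that set. We write $\operatorname{supp}X$ for the set of letters of the cuspidal support of $X$, and $n_\xi(\cdot)$ for the multiplicity of $\xi$ in a word or in a cuspidal support.

If $\pi$ is irreducible, $\mathbf x$ is a word of $\pi$ exactly when $\pi\hookrightarrow\xi_1\times\dots\times\xi_r\rtimes\pi'$ for some irreducible $\pi'$. In that case $\pi\hookrightarrow N\rtimes\pi'$ for some irreducible $N$ with the same letters. Any complete word of $N$ followed by any word of $\pi'$ is then a word of $\pi$.

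By the geometric lemma ([T], [MT]), a Jacquet module of $X\rtimes Y$ for a maximal parabolic subgroup has a filtration with pieces
$$(X_1\times\mu\times X_3^*)\otimes(X_2\rtimes Y').\tag{1}$$
Here $X_1\otimes X_2\otimes X_3$ and $\mu\otimes Y'$ run over the irreducible subquotients of Jacquet modules of $X$ and $Y$.

For irreducible data, the irreducible submodules of $X^*\rtimes Y$ are the irreducible quotients of $X\rtimes Y$ [MVW]. Likewise, the irreducible submodules of $X'\times X$ are the irreducible quotients of $X\times X'$.

### 1.2 Segments and rectangles

Fix a unitary cuspidal representation $\rho$, and write $x$ for the letter $\rho|\cdot|^x$. For an increasing or decreasing segment, $\langle x,\dots,y\rangle$ is the unique irreducible submodule of $x\times\dots\times y$. We use the following facts from [Z].

**(Z)** An irreducible representation whose letters differ by integers embeds in a product of decreasing segments. These can be ordered with nondecreasing first letters, or with nondecreasing last letters. It also embeds in a product of increasing segments, ordered with nonincreasing first letters or with nonincreasing last letters. A product of segments of the same direction, having a common first letter or a common last letter, is irreducible and independent of the order.

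Put $u(a,b)=Speh(St(\rho,a),b)$. For real $s$ we call $u(a,b)_s$ a *rectangle* of centre $s$. It is the unique irreducible submodule of the product of the rows of the matrix
$$\begin{matrix}f&\cdots&f-a+1\\ \vdots&&\vdots\\ f+b-1&\cdots&l\end{matrix}\qquad\qquad f=\frac{a-b}2+s,\quad l=\frac{b-a}2+s .$$
By [KL], its Jacquet modules are the multiplicity-free sums obtained by cutting the matrix into a Young diagram and its complement. Its complete words are the readings of the matrix in which each box comes after the boxes above it and to its left. Thus $f$ is always the first letter and $l$ the last.

A *corner* is a subrectangle that is empty or contains the upper left box. A nonempty self-dual corner can exist only if $\rho\simeq\rho^*$ and $2f\in\mathbb Z$. It then has the form $U(f,t):=u(t+f,t-f)$, with support $\{x\in f+\mathbb Z: |x|<t\}$. We agree that $U(f,|f|)$ is empty.

For a rectangle $\tau$ and a representation $\pi$ of a classical or linear group, put
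$$d(\tau,\pi)=\max\{\,n_{\text{last letter of }\tau}(\mathbf x)\ :\ \mathbf x\text{ a word of }\pi\text{ in }\operatorname{supp}\tau\,\}.$$
We put $d(\tau,\pi)=0$ if $\tau$ is empty.

**A convention.** All these facts are unchanged if $x$ is made to denote $\rho|\cdot|^{-x}$ and matrices are transposed. This replaces $(a,b,s)$ by $(b,a,-s)$. The phrase "by symmetry" refers to this change of notation.

### 1.3 Standard operators

We write
$$M(X_z,Y):X_z\rtimes Y\to X^*_{-z}\rtimes Y,\qquad R(X_z,X'):X_z\times X'\to X'\times X_z$$
for the standard operators [W, IV]. They are meromorphic in $z$ and functorial in both arguments. Let $o(X,Y)$ and $o(X,X')$ be the orders of their poles at $z=0$.

The operator $R$ factorizes with respect to products in either argument. Omitting twists and identity factors, we also have
$$M(X\times X',Y)=M(X,Y)\,R(X,X'^*)\,M(X',Y),\tag{2}$$
$$M(X,X'\rtimes Y)=R(X',X^*)\,M(X,Y)\,R(X,X').\tag{3}$$
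For irreducible blocks, two products of standard operators attached to the same Weyl group element differ by a scalar meromorphic function [W, IV.3].

For irreducible $X$ and $\pi$, the operator $M(X^*_{-z},\pi)M(X_z,\pi)$ is scalar. It is essentially the inverse of the Plancherel measure. Let $j(X,\pi)\in\mathbb Z$ be the order of its pole at $0$. Then
$$j(X,\pi)=j(X^*,\pi)\le o(X,\pi)+o(X^*,\pi).$$
For $X$ empty we put $o=j=0$.

The analogous integer $(X|X')$ for linear groups is additive in both cuspidal supports. For letters, $(\xi|\xi')$ equals $2$ if $\xi'=\xi$, equals $-1$ if $\xi'=\xi|\cdot|^{\pm1}$, and is $0$ otherwise. Moreover $o(\xi,\xi)=1$ [S]. From this and (2), (3) we get
$$j(X,\pi)=j(X,\pi')+(X|N)+(X|N^*)\quad\text{if }\pi\hookrightarrow N\rtimes\pi',\tag{4}$$
$$j(X,\pi)=j(X',\pi)+j(X'',\pi)+(X'|X''^*)\quad\text{if }X\hookrightarrow X'\times X'',\tag{5}$$
$$(u(a,b)_s|N)=(n_f+n_l-n_{f+b}-n_{f-a})(N).\tag{6}$$
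In particular, $j(X,\pi)$ depends only on the cuspidal supports.

## 2. Reminders on Arthur packets

Whenever packets are involved, $G$ is symplectic or orthogonal. An Arthur parameter $\psi$ is described by the multiset $Jord(\psi)$ of its blocks $(\rho',a',b')$. The representation $\pi^{GL}(\psi)$ is the product of the $Speh(St(\rho',a'),b')$. We abbreviate $d(\tau,\pi^{GL}(\psi))$ to $d(\tau,\psi)$.

We use only the following properties of $\pi\in\Pi(\psi)$. The factor $r(s)$ and the operator $N_\psi$ are defined in 3.1.

- **(A1)** $\pi$ is unitary.
- **(A2)** $\pi=\tau\rtimes\pi_0$, where $\pi^{GL}(\psi)=\tau\times\pi^{GL}(\psi_0)\times\tau^*$ and $\psi_0$ is the part of $\psi$ of good parity. The letters occurring in words of $\pi_0$ are self-dual cuspidal representations twisted by elements of $\frac12\mathbb Z$.
- **(A3)** For self-dual $u(a,b)$, the scalar $M(-s)M(s)$ has the same order as $r(s)r(-s)$ at every real point.
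- **(A4)** If $b=1$ and $\rho\simeq\rho^*$, then $N_\psi(s)$ is holomorphic at every real $s\ge0$.

Property (A1) is part of Arthur's classification [A], which we admit for $G$, as [M1] does. Property (A2) comes from the construction in [M1, §2], and (A4) is the main theorem of [M1]. Property (A3) is in [M1, 3.1] for $b=1$. It extends to all $b$ because both sides factorize in the same way over the rows, by (2) and the formula of [S] for linear groups.

## 3. The normalization and the statement of the theorems

### 3.1 Normalization

Fix $\rho,a,b$ and write $M(s)=M(u(a,b)_s,\pi)$. Let $r_G$ be $\mathrm{Sym}^2$ for odd orthogonal groups and $\wedge^2$ otherwise, and let $r'_G$ be the other of the two. Put
$$r(s)=\frac{L(s,u(a,b)\times\pi^{GL}(\psi))}{L(s+1,u(a,b)\times\pi^{GL}(\psi))}\cdot\frac{L(2s,u(a,b),r_G)}{L(2s+1,u(a,b),r_G)},\qquad N_\psi(s)=r(s)^{-1}M(s).$$
The $L$-factors are those of the Langlands parameters. For $b=1$ this is the normalization of [M1], [M2].

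The Clebsch–Gordan rule gives $r=r^+/r^-$, with
$$r^+(s)=\prod_{(\rho',a',b')\in Jord(\psi)}\ \prod_{p,q}L(s+p-q,\rho\times\rho')\ \cdot\prod_{0\le p<a,\ 0\le q<b}L(2s+p-q,\rho,r_{p,q}).\tag{7}$$
In the first product, $p$ runs in steps of $1$ from $|a-a'|/2$ to $(a+a')/2-1$, and $q$ from $|b-b'|/2$ to $(b+b')/2-1$. In the second, $r_{p,q}$ is $r_G$ if $p+q\equiv a+b \pmod 2$, and $r'_G$ otherwise.

The function $r^-$ is given by the same formula with $p+q+1$ in place of $p-q$. It has neither zeros nor poles for $\operatorname{Re}s>-1/2$.

The imaginary part of a point $s_0$ can be absorbed into $\rho$. It is therefore enough to treat real points.

### 3.2 Statements and outline of the proof

Let $\sigma$ be a rectangle and $\pi$ an irreducible representation of $G$. Let $c$ be the last letter of $\sigma^*$, which is the dual of the first letter of $\sigma$. Put
$$m(\sigma,\pi)=\max\Big\{\,n_c(\xi_1,\dots,\xi_r)+\tfrac12\,j(U,\pi')\,\Big\}.$$
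The maximum is taken over the self-dual corners $U$ of $\sigma$, including the empty one, and over the embeddings $\pi\hookrightarrow\xi_1\times\dots\times\xi_r\rtimes\pi'$ with $r\ge0$, $\xi_i\in\operatorname{supp}\sigma^*$ and $\pi'$ irreducible.

**Theorem 3.2.1.** *For every rectangle $\sigma$ and every irreducible $\pi$, we have $o(\sigma,\pi)=m(\sigma,\pi)$.*

If $\sigma$ has no nonempty self-dual corner, then $m(\sigma,\pi)=d(\sigma^*,\pi)$. When $\rho\simeq\rho^*$ and $2f\in\mathbb Z$, formulas (4) and (6) give
$$m(\sigma,\pi)=\max_{t,\ \mathbf x}\Big\{\tfrac12\,j(U(f,t),\pi)+(n_t+n_{-t}-n_f)(\mathbf x)\Big\}.\tag{8}$$
Here $U(f,t)$ runs over the self-dual corners of $\sigma$, and $\mathbf x$ over the words of $\pi$ in $\operatorname{supp}\sigma^*$.

For unitary $\pi$ only one corner is needed. Let $\sigma=u(a,b)_{s_0}$, let $U$ be its largest self-dual corner, and let $V$ be the complementary rectangle. If $\rho\simeq\rho^*$ and $2s_0\in\mathbb Z$, then

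- $U=u(a,b-2s_0)$ and $V=u(a,2s_0)_{b/2}$ when $0\le 2s_0<b$;
- $U=u(a+2s_0,b)$ and $V=u(-2s_0,b)_{-a/2}$ when $-a<2s_0\le0$.

In all other cases $U$ is empty and $V=\sigma$.

**Theorem 3.2.2.** *If $\pi$ is irreducible and unitary, then $o(\sigma,\pi)=\frac12j(U,\pi)+d(V^*,\pi)$.*

**Theorem 3.2.3.** *Let $\pi\in\Pi(\psi)$. For every real $s_0$,*
$$\operatorname{ord}_{s_0}N_\psi(s)=d(V^*,\psi)-d(V^*,\pi)+\operatorname{ord}_{s_0}r^-(s).$$
*For $s_0>-1/2$ the last term is zero and $d(V^*,\pi)\le d(V^*,\psi)$. Thus $N_\psi(s)$ is holomorphic for $\operatorname{Re}s>-1/2$. At a real point $s_0$ of this half-plane it is nonzero exactly when $d(V^*,\pi)=d(V^*,\psi)$.*

We first prove $o\le m$, by induction on the rank of the group on which $\sigma\rtimes\pi$ is defined. In 4.2 we reduce to the case where only one letter of $\operatorname{supp}\sigma^*$ can begin a word of $\pi$. The case $\sigma\not\simeq\sigma^*$ then follows quickly (4.3). Self-dual rectangles are treated in 4.4 when they have one row, and in 4.5 and 4.6 otherwise. The reverse inequality is proved in 4.7, and the other two theorems in 4.8.

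### 3.3 Properties of the normalizing factors

**Lemma 3.3.1.** *Keep the notation $\sigma=u(a,b)_{s_0}$, $U$, $V$.*

(i) *The first product in (7) has a pole of order $d(\sigma^*,\psi)$ at $s_0$.*

(ii) *If $\sigma$ is cut between rows into rectangles $\tau_i$ of nonnegative centres, then $d(\sigma^*,\psi)=\sum_i d(\tau_i^*,\psi)$.*

(iii) *For $\pi\in\Pi(\psi)$, the function $r^+$ has a pole of order $\frac12j(U,\pi)+d(V^*,\psi)$ at $s_0$.*

The words of a product are the shuffles of words of its factors. So for (i) it suffices to consider one block, with $\rho'=\rho^*$.

Write the letters of that block as $f'+i-i'$, with $f'=(a'-b')/2$, $0\le i<b'$ and $0\le i'<a'$. The support of $\sigma^*$ consists of the letters strictly between $c-b$ and $c+a$, where $c=(b-a)/2-s_0$. A box carrying the letter $c$ lies in a Young diagram with letters in this range exactly when $i<b$ and $i'<a$.

Put $p=(a+a')/2-1-i'$ and $q=(b+b')/2-1-i$. These boxes then correspond to the pairs $(p,q)$ of (7) with $q-p=s_0$. This proves (i).

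For a rectangle $\tau$ of nonnegative centre, (i) shows that $d(\tau^*,\psi)$ is the order of the pole at $z=0$ of
$$L(z,\tau\times\pi^{GL}(\psi))\big/L(z+1,\tau\times\pi^{GL}(\psi)).$$
This quotient is multiplicative in the rows, which gives (ii).

It follows that $d(\sigma^*,\psi)=d(U,\psi)+d(V^*,\psi)$. For $s_0\ge0$ this is (ii). For $s_0<0$ it holds because the count in (i) is invariant under $(a,b,a',b',s_0)\mapsto(b,a,b',a',-s_0)$.

The second product in (7) has the same order at $s_0$ as the corresponding product for $U$ has at $0$. Indeed, the number of pairs with $q-p=2s_0$ is the length of the shorter side of $U$, and the parity conditions agree. Finally, by (A3), the whole factor $r^+$ attached to $U$ has a pole of order $\frac12j(U,\pi)$ at $0$. This proves (iii). ∎

## 4. Proof

### 4.1 Some known lemmas

Consider the filtration (1) for the parabolic subgroup from which $X\rtimes Y$ is induced. The piece with $X_3=X$ is a submodule. It comes from the functions supported in the open cell, and we call it the *open piece*. The piece with $X_1=X$ is the quotient given by evaluation at $1$.

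For $\varphi$ supported in the open cell, $(M(X_z,Y)\varphi)(1)$ is an integral over a compact set. It is entire in $z$, and its values at $z=0$ fill $X^*\otimes Y$. Hence $o(X,Y)\ge0$.

If $o(X,Y)>0$, the leading coefficient gives, by Frobenius reciprocity, a nonzero map from the Jacquet module to $X^*\otimes Y$ that vanishes on the open piece. The same remarks apply to $R$.

**Lemma 4.1.1.** *Let the inducing data be irreducible.*

(i) *Suppose that every letter $\xi$ beginning a word of $X$ satisfies two conditions: $\xi\notin\operatorname{supp}X^*$, and no word of $Y$ in $\operatorname{supp}X^*$ contains $\xi^*$. Then $o(X,Y)=0$, and the image of $M(X,Y)$ is the unique irreducible submodule of $X^*\rtimes Y$.*

(ii) *Suppose that no word of $X$ begins with a letter of $\operatorname{supp}X'$, or that no complete word of $X'$ ends with a letter of $\operatorname{supp}X$. Then $o(X,X')=0$, and the image of $R(X,X')$ is the unique irreducible submodule of $X'\times X$.*

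In (i), take a piece (1) whose linear factor has the cuspidal support of $X^*$. The first condition makes $X_1$ empty. Then $\mu$ has the cuspidal support of $X_2^*$, and the second condition makes $X_2$ empty. So the piece is the open one.

Hence there is no pole, and the space of intertwining maps has dimension one. Every irreducible submodule of the target is a quotient of the source, so it is the image.

In (ii) the argument is the same. A non-open piece could contribute only if a nonempty word of $X$ had the same letters as the end of a complete word of $X'$. ∎

The next lemma is a quantitative form of the known fact that a rectangle commutes with the letters of its support (see [LM]).

**Lemma 4.1.2.** *Let $\tau$ be a rectangle with first letter $f$ and last letter $l$. For every letter $\xi$, we have $o(\tau,\xi)\le\delta_{\xi,f}$ and $o(\xi,\tau)\le\delta_{\xi,l}$. If $N$ is a subquotient of a product of letters of $\operatorname{supp}\tau$, then*
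$$z^{n_f(N)}R(\tau_z,N)\qquad\text{and}\qquad z^{n_l(N)}R(N,\tau_z)$$
*are holomorphic and bijective at $z=0$.*

If $\xi\ne f$, Lemma 4.1.1 gives $o(\tau,\xi)=0$. If $\xi=f$, embed $\tau$ in $f\times\tau'$ with $\tau'$ irreducible. No word of $\tau'$ begins with $f$, so $o(\tau,f)\le o(f,f)=1$. The second inequality is proved in the same way.

For $\xi\in\operatorname{supp}\tau$, formula (6) says that the product of the two operators has a pole of order $\delta_{\xi,f}+\delta_{\xi,l}$. So both inequalities are equalities and both leading coefficients are bijective. Factorization and functoriality give the assertion for $N$. ∎

**Lemma 4.1.3.** *Let $U$ be a self-dual rectangle, $\pi$ irreducible, and $M_0$ the leading coefficient of $M(U_z,\pi)$. Either $M_0$ is bijective and $o(U,\pi)=\frac12j(U,\pi)$, or $M_0^2=0$ and $o(U,\pi)>\frac12j(U,\pi)$. If $\pi$ is unitary, the first case holds.*

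The dichotomy holds because $M(U_{-z},\pi)M(U_z,\pi)$ is scalar. If $\pi$ is unitary, these two operators are adjoint for imaginary $z$, up to a constant [W, IV]. Then $M_0$ is proportional to its adjoint, so it is not nilpotent. ∎

### 4.2 Reduction to a single initial letter

We now prove $o(\sigma,\pi)\le m(\sigma,\pi)$, assuming this inequality in smaller rank. Put $I=\operatorname{supp}\sigma^*$, and let $f$ be the first letter of $\sigma$.

Suppose that $\sigma'$ is a corner of $\sigma$, and that $\pi\hookrightarrow\xi_1\times\dots\times\xi_r\rtimes\pi'$ with $\xi_i\in I$ and $\pi'$ irreducible. The definition of $m$ gives
$$m(\sigma,\pi)\ge n_c(\xi_1,\dots,\xi_r)+m(\sigma',\pi'),\tag{9}$$
where $m=0$ for the empty corner.

Suppose that $\pi\hookrightarrow\xi\rtimes\pi'$ with $\xi\in I$ and $\xi\ne f$. By (3) and Lemma 4.1.2,
$$o(\sigma,\pi)\le\delta_{\xi,c}+o(\sigma,\pi').$$
The induction hypothesis and (9) settle this case. We may therefore assume:

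**(H)** No word of $\pi$ begins with a letter of $I$ other than $f$.

### 4.3 The case of a rectangle that is not self-dual

If $f\notin I$, then (H) and Lemma 4.1.1 give $o(\sigma,\pi)=0$. Otherwise $\rho\simeq\rho^*$ and $\sigma=u(a,b)_s$ with $2s\in\mathbb Z\setminus\{0\}$. By symmetry we may take $s>0$.

Write $\sigma\hookrightarrow\sigma'\times\Delta$, where $\Delta$ is the last row. The letters of $\Delta^*$ belong to $I$ and are at most $f-2s$. The first letters of $\sigma'$ and $\Delta$ are at least $f$. By (H) and Lemma 4.1.1, we get $o(\Delta,\pi)=o(\sigma',\Delta^*)=0$. Then (2), the induction hypothesis and (9) give
$$o(\sigma,\pi)\le o(\sigma',\pi)\le m(\sigma',\pi)\le m(\sigma,\pi).$$

### 4.4 The self-dual case: preliminaries, and the case of one row

Now let $\sigma=U=u(a,b)$ be self-dual. By symmetry we take $a\ge b$, so that $f\ge0$. Put $A=(a+b)/2-1$. Then $I=[-A,A]$ and $c=-f$. The first row of $U$ is $D=\langle f,\dots,-A\rangle$, and the last row is $D^*=\langle A,\dots,-f\rangle$.

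Let $k$ be the largest number of letters $-A$ in a word of $\pi$ in $I$. Write $D^k$ for the product of $k$ copies of $D$, which is irreducible.

**Lemma 4.4.1.** *There is an embedding $\pi\hookrightarrow D^k\rtimes\pi_1$, where $\pi_1$ is irreducible and no word of $\pi_1$ in $I$ contains $-A$.*

Choose $\pi\hookrightarrow N\rtimes\pi'$ with $N$ irreducible, supported in $I$, and $n_{-A}(N)=k$. By (Z), $N$ embeds in a product that begins with $k$ segments $\langle x_i,\dots,-A\rangle$. These segments commute, so each $x_i$ begins a word of $\pi$. By (H), $x_i=f$. This gives the embedding, and the property of $\pi_1$ follows from the maximality of $k$. ∎

Suppose for the rest of this subsection that $b=1$. Then $U=D$ and $A=f$.

*The case $k=0$.* Take a piece (1) whose linear factor has the cuspidal support of $U$. The letter $-f$ must come from $X_1$ or $X_3^*$, which forces $X_1=U$ or $X_3=U$. If there is a pole, the map given by the leading coefficient therefore factors through evaluation at $1$. The leading coefficient is then scalar. So $o(U,\pi)$ equals $0$ or $\frac12j(U,\pi)$, and both numbers are at most $m(U,\pi)$.

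*The case $k>0$.* Here $\pi\hookrightarrow U\rtimes\pi'$ for some irreducible $\pi'$. In (3), the two operators $R$ have simple poles by Lemma 4.1.2. Their residues are scalar because $U\times U$ is irreducible.

Let $M'_0$ be the leading coefficient of $M(U_z,\pi')$. Then $o(U,\pi)\le o(U,\pi')+2$, and the inequality is strict if $M_0'$ kills $\pi$.

If $M'_0$ is bijective, (4) gives
$$o(U,\pi)\le\tfrac12j(U,\pi')+2=\tfrac12j(U,\pi)\le m(U,\pi).$$
Otherwise $(M'_0)^2=0$. After composing the embedding of $\pi$ with $M'_0$ if necessary, we may assume that $M'_0$ kills $\pi$. The induction hypothesis and (9) then give
$$o(U,\pi)\le1+m(U,\pi')\le m(U,\pi).$$

### 4.5 Reduction in the case of several rows

Suppose that $b\ge2$, so that $A\ge f+1$. Let $\sigma'$ consist of the first $b-1$ rows of $U$. Then $\sigma'^*$ consists of the last $b-1$ rows. Let $U^\flat=U(f+1,A)$ consist of the $b-2$ middle rows.

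**Proposition 4.5.1.** *At least one of the following inequalities holds:*
$$o(U,\pi)-\tfrac12j(U,\pi)\le o(U^\flat,\pi_1)-\tfrac12j(U^\flat,\pi_1),\tag{a}$$
$$o(U,\pi)\le k+o(\sigma',\pi_1).\tag{b}$$

The letter $A$ lies outside the supports of $D$, $\sigma'$ and $U^\flat$. The letter $f+1$ lies outside the support of $D$. By Lemmas 4.1.1 and 4.4.1, the operators
$$M(D^{*k},\pi_1),\quad R(D^*,\sigma'),\quad R(D^*,U^\flat),\quad M(D^*,\pi_1),\quad R(U^\flat,D)$$
are holomorphic. The images of the first three are $\pi$, $U$ and $\sigma'^*$.

Put $Y_z=(\sigma'^*)_z\rtimes\pi_1$. Using $z^kR(U_z,D^k)$, which is bijective at $0$ by Lemma 4.1.2, we get a holomorphic family of injections
$$\iota_z:\ U_z\rtimes\pi\hookrightarrow U_z\times D^k\rtimes\pi_1\simeq D^k\times U_z\rtimes\pi_1\hookrightarrow D^k\times D_z\rtimes Y_z .$$
We also have the holomorphic family
$$\kappa_z:\ Y_z\hookrightarrow U^\flat_z\times D^*_z\rtimes\pi_1\to U^\flat_z\times D_{-z}\rtimes\pi_1\to D_{-z}\times U^\flat_z\rtimes\pi_1 .$$
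Put $\Phi_z=(1\rtimes\kappa_z)\,\iota_z$, and let $M_0$ be the leading coefficient of $M(U_z,\pi)$.

*First case: $\Phi_0M_0\ne0$.* Let $\Theta_z$ be the operator on $D^k\times D_z\times D_{-z}\times U_z^\flat\rtimes\pi_1$ induced by $zR(D_z,D_{-z})$ and $M(U^\flat_z,\pi_1)$. The first of these factors is holomorphic and bijective at $0$.

The operators $\Phi_{-z}M(U_z,\pi)$ and $\Theta_z\Phi_z$ are, up to scalars, restrictions of products of standard operators on $D_z\times U_z^\flat\times D^*_z\times D^k\rtimes\pi_1$. Both products send the four linear blocks $(1,2,3,4)$ to $(4,3^*,1,2^*)$. Every factor has a nonzero multiple of $z$ as its argument. Hence
$$\Phi_{-z}\,M(U_z,\pi)=\gamma(z)\,\Theta_z\,\Phi_z$$
for a scalar meromorphic function $\gamma$.

Applying this identity twice shows that $\gamma$ has a pole of order $\frac12j(U,\pi)-\frac12j(U^\flat,\pi_1)$. By assumption, the left side has a pole of order exactly $o(U,\pi)$. This gives (a).

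*Second case: $\Phi_0M_0=0$.* The image of $\iota_0M_0$ now lies in $D^{k+1}\rtimes Y^0$, where $Y^0=\ker\kappa_0$. We first show:

$(*)$ No word of $Y^0$ in $\operatorname{supp}D$ contains $-A$.

By (Z), it suffices to exclude the words $(x,x-1,\dots,-A)$ with $x\le f$. Take a piece (1) of $Y_0=\sigma'^*\rtimes\pi_1$ whose linear factor has these letters. Then $X_1$ is empty, since it would begin with $f+1$. The factor $\mu$ does not contain $-A$. So $X_3^*$ is a Young diagram of $\sigma'$ containing $-A$, which forces $X_3^*=D$. Hence $x=f$, and the only such piece is $D\otimes(U^\flat\rtimes\pi_1)$.

By (3), the composite of $\kappa_0$ with the surjection $D^*\times U^\flat\rtimes\pi_1\to Y_0$ is $M(D^*,U^\flat\rtimes\pi_1)$. Using the open cell, we see that $\kappa_0$ followed by evaluation at $1$ maps the Jacquet module of $Y_0$ onto $D\otimes(U^\flat\rtimes\pi_1)$. This map kills the Jacquet module of $Y^0$. Comparing lengths proves $(*)$.

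Now put $Z_z=\sigma'_z\rtimes\pi_1$. We have a holomorphic family of surjections
$$p_z:\ D^{*k}\times D^*_z\rtimes Z_z\twoheadrightarrow D^{*k}\times U_z\rtimes\pi_1\simeq U_z\times D^{*k}\rtimes\pi_1\twoheadrightarrow U_z\rtimes\pi ,$$
where the middle map is $z^kR(D^{*k},U_z)$. The scalar $R(U_{-z},D^k)R(D^k,U_{-z})$ has a pole of order $2k$. By (3), and up to an invertible holomorphic scalar, $\iota_{-z}M(U_z,\pi)p_z$ is therefore the first surjection in $p_z$ followed by
$$M(U_z,\pi_1)\,M(D^{*k},U_z\rtimes\pi_1).$$
Expanding with (2) and (3), we obtain, up to such a scalar,
$$\iota_{-z}M(U_z,\pi)p_z=T(z)\,R(D^{*k},D^*_z),\qquad T(z)=M(\sigma'_z,\pi_1)\,M(D^*_z\times D^{*k},Z_z).$$
The operator $z^kR(D^{*k},D^*_z)$ is bijective at $0$. So $T$ has a pole of order $o(U,\pi)-k$, and its leading coefficient takes values in $D^{k+1}\rtimes Y^0$.

Suppose that (b) fails. For $\varphi$ supported in the open cell, $(T(z)\varphi)(1)$ has a pole of order at most $o(\sigma',\pi_1)$. The leading coefficient of $T$ therefore gives a nonzero map from the Jacquet module of $D^{*(k+1)}\rtimes Z_0$ to $D^{k+1}\otimes Y^0$ that kills the open piece.

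Some other piece (1) then has a quotient $D^{k+1}\otimes\pi_2$, where $\pi_2$ is an irreducible subquotient of $Y^0$. In this piece $X_1$ is empty, because $A\notin\operatorname{supp}D$. So $X_2$ is nonempty and contains $A$. The representation $\pi_2$ is a quotient of $X_2\rtimes Y'$, so it embeds in $X_2^*\rtimes Y'$. But $X_2^*$ is supported in $\operatorname{supp}D$ and contains $-A$. This contradicts $(*)$ and proves the proposition. ∎

The letter $-f$ occurs $k$ times in $D^k$. So in case (b), the induction hypothesis and (9) give $o(U,\pi)\le m(U,\pi)$. In case (a), the same conclusion follows from the induction hypothesis and the next lemma.

### 4.6 A property of Jacquet modules

**Lemma 4.6.1.** *With the notation of 4.5,*
$$m(U^\flat,\pi_1)-\tfrac12j(U^\flat,\pi_1)\le m(U,\pi)-\tfrac12j(U,\pi).$$

The right side is nonnegative, so we may assume that the left side is positive. By (8), the left side then equals
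$$\tfrac12j(U(f+1,p),\pi_1)-\tfrac12j(U^\flat,\pi_1)+\theta(\mathbf x),\qquad\theta=n_p+n_{-p}-n_{f+1}.\tag{10}$$
Here $f+1\le p<A$, and $\mathbf x$ is a word of $\pi_1$ in $[1-A,A-1]$. By (6), $(U(f+1,p)|D)=(U^\flat|D)=0$. So by (4) we may replace $\pi_1$ by $\pi$ in the two terms $j$.

Put $D_p=\langle f,\dots,-p\rangle$ and $S=\langle A,\dots,p+1\rangle$. Formulas (5) and (6) give
$$j(U(f,p+1),\pi)=j(U(f+1,p),\pi)+2j(D_p,\pi)+2,$$
$$j(U,\pi)=j(U^\flat,\pi)+2j(D,\pi)+2,\qquad j(D,\pi)=j(D_p,\pi)+j(S,\pi).$$
Thus (10) equals
$$\tfrac12j(U(f,p+1),\pi)-\tfrac12j(U,\pi)+j(S,\pi)+\theta(\mathbf x).$$
By (8), it suffices to find a word $\mathbf x'$ of $\pi$ in $I$ such that
$$(n_{p+1}+n_{-p-1}-n_f)(\mathbf x')\ge j(S,\pi)+\theta(\mathbf x).\tag{11}$$

Among the words of $\pi$ in $[-A,A-1]$ that maximize $\theta$, choose one of minimal length. Write $\pi\hookrightarrow N\rtimes\pi'$, with $N$ and $\pi'$ irreducible and $N$ having the letters of this word. Comparing with a complete word of $D^k$ followed by $\mathbf x$, we get
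$$\theta(N)\ge k+\theta(\mathbf x).$$
By minimality, every nonempty complete word of $N$ ends with $p$ or $-p$.

Write $N\hookrightarrow\mu\times D_p^{\,n}$, with $\mu$ irreducible and $n$ maximal. We claim that
$$n_f(\mu)\le n_{f+1}(\mu).\tag{12}$$
Embed $\mu$ in $\mu_1\times\mu_2$, with both factors irreducible, all letters of $\mu_2$ at most $f$, and $\mu_2$ as large as possible. Complete words of $\mu_1$ then end with letters greater than $f$. By (Z), $\mu_1$ embeds in a product of increasing segments that all end above $f$. Hence $n_f(\mu_1)\le n_{f+1}(\mu_1)$.

If (12) failed, $\mu_2$ would contain $f$. By (Z), $\mu$ would then embed in a product ending with a decreasing segment $\langle f,\dots,y\rangle$. This segment commutes with $D_p$, so $y$ would end a complete word of $N$. This forces $y=-p$, contradicting the maximality of $n$. So (12) holds.

Neither $S$ nor $S^*$ has a nonempty self-dual corner. The induction hypothesis therefore gives
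$$j(S,\pi')\le o(S,\pi')+o(S^*,\pi')\le d(S^*,\pi')+d(S,\pi').$$
The last letter of $S^*$ is $-A$, so the definition of $k$ gives $d(S^*,\pi')\le k-n_{-A}(N)$. Hence $\pi'$ has a word $\mathbf y$ in $[p+1,A]$ with $n_{p+1}(\mathbf y)\ge j(S,\pi')-k+n_{-A}(N)$. By (4) and (6), and since $N$ does not contain $A$, this reads
$$n_{p+1}(\mathbf y)\ge j(S,\pi)-k+(n_p+n_{-p}-n_{p+1}-n_{-p-1})(N).\tag{13}$$

The letters of $\mathbf y$ are at distance at least $2$ from those of $D_p$, so they commute with $D_p$. A complete word of $\mu$ followed by $\mathbf y$ is therefore a word $\mathbf x'$ of $\pi$. The representations $\mu$ and $N$ have the same multiplicities of $f+1$ and of $\pm(p+1)$. By (12) and (13),
$$(n_{p+1}+n_{-p-1}-n_f)(\mathbf x')\ge j(S,\pi)-k+\theta(N)\ge j(S,\pi)+\theta(\mathbf x).$$
This is (11). ∎

The inequality $o\le m$ is now proved in all cases.

### 4.7 End of the proof of Theorem 3.2.1

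Choose a self-dual corner $U$ and an embedding $\pi\hookrightarrow\mu\rtimes\pi'$, with $\mu=\xi_1\times\dots\times\xi_r$, that realize $m(\sigma,\pi)$. By (9) and the inequality just proved,
$$o(U,\pi')\le m(U,\pi')\le m(\sigma,\pi)-n_c(\mu)=\tfrac12j(U,\pi').$$
By Lemma 4.1.3, $z^{j(U,\pi')/2}M(U_z,\pi')$ is holomorphic and bijective at $0$.

Write $\sigma\hookrightarrow U\times W$ with $W$ irreducible. By (2) and (3), $M(\sigma_z,\pi)$ is the restriction of the composite
$$U_z\times W_z\times\mu\rtimes\pi'\xrightarrow{\,J\,}\mu\times W^*_{-z}\times U_z\rtimes\pi'\longrightarrow\mu\times W^*_{-z}\times U_{-z}\rtimes\pi'\longrightarrow W^*_{-z}\times U_{-z}\times\mu\rtimes\pi' .$$
The first two arrows send $\sigma_z\rtimes\pi$ into $\mu\times\sigma^*_{-z}\rtimes\pi'$. On this space the third arrow is $z^{-n_c(\mu)}$ times an operator that is bijective at $0$, by Lemma 4.1.2. It remains to check that the restriction of $J$ to $\sigma_z\rtimes\pi$ does not vanish at $z=0$.

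Let $P$ be the parabolic subgroup from which $\sigma\rtimes\pi$ is induced, and let $\bar N$ be the unipotent radical of its opposite. The Weyl element defining $J$ inverts no root of the Levi subgroup of $P$. Up to translation by this element, $J$ is therefore an integral over a closed subgroup of $\bar N$.

Choose a vector $v\in\sigma\otimes\pi$ with nonzero image $\bar v$ in $U\otimes W\otimes\xi_1\otimes\dots\otimes\xi_r\otimes\pi'$. Let $C$ be a compact open subgroup of $\bar N$. Take the holomorphic section supported in $PC$ and equal to $v$ on $C$. Its integral is a nonzero multiple of $\bar v$, independent of $z$.

Consequently $o(\sigma,\pi)\ge n_c(\mu)+\frac12j(U,\pi')=m(\sigma,\pi)$. ∎

### 4.8 Consequences for unitary representations and Arthur packets

We prove Theorem 3.2.2. If $U$ is empty, it is Theorem 3.2.1. If $V$ is empty, it is Lemma 4.1.3. In the remaining case we may take $s_0>0$, by symmetry.

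Write $U=U(f,t)$. The letters of $V^*$ are smaller than $f$, and its last letter is $-t$. Hence $o(U,V^*)=0$, and $V$ has no nonempty self-dual corner. From $\sigma\hookrightarrow U\times V$, formula (2) and Lemma 4.1.3, we get
$$o(\sigma,\pi)\le o(U,\pi)+o(V,\pi)=\tfrac12j(U,\pi)+d(V^*,\pi).$$
For a word in $\operatorname{supp}V^*$ we have $n_t+n_{-t}-n_f=n_{-t}$. So (8) gives the reverse inequality. ∎

We prove Theorem 3.2.3. Its formula follows from (A1), Theorem 3.2.2 and Lemma 3.3.1(iii). It remains to show that $d(V^*,\pi)\le d(V^*,\psi)$ for $s_0>-1/2$.

If $2s_0\notin\mathbb Z$, both numbers are zero by (A2). If $\rho\not\simeq\rho^*$, then (A2) and (1) show that every word of $\pi$ in $\operatorname{supp}V^*$ is a word of $\pi^{GL}(\psi)$.

In the remaining case, the rows $\Delta_i$ of $V$ have positive centres. The operators $R(\Delta_i,\Delta_{i'}^*)$ are then given by convergent integrals. By Theorem 3.2.1, formula (2), property (A4) and Lemma 3.3.1,
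$$d(V^*,\pi)=o(V,\pi)\le\sum_io(\Delta_i,\pi)\le\sum_id(\Delta_i^*,\psi)=d(V^*,\psi).\qquad∎$$

### 4.9 Computing the order, and an example

Suppose that the rows of $V$ have positive centres. Then $d(V^*,\pi)$ can be read from the Langlands data of $\pi$. Write $\pi\hookrightarrow\lambda\rtimes\pi_{temp}$, where $\lambda$ is the irreducible submodule of a product of decreasing segments of negative centres.

Remove letters of $\operatorname{supp}V^*$ from the left of $\lambda$, in any order, until none can be removed. This gives $\lambda\hookrightarrow\xi_1\times\dots\times\xi_r\times\lambda'$. Each step is given by the explicit rule of Jantzen [J] and Mínguez [Mi]. If $c'$ is the last letter of $V^*$, then
$$d(V^*,\pi)=n_{c'}(\xi_1,\dots,\xi_r).$$
Indeed, $R(V,\lambda)$ and $M(V,\pi_{temp})$ are given by convergent integrals. So (3) and Lemmas 4.1.1 and 4.1.2 give
$$d(V^*,\pi)=o(V,\pi)\le o(\lambda,V^*)\le n_{c'}(\xi_1,\dots,\xi_r)\le d(V^*,\pi).$$

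Finally, the order of vanishing of $N_\psi$ can be arbitrarily large. Let $n$ be odd, let $G=Sp(n^2-1)$, and let $\psi$ have the single block $(1,n,n)$. The packet $\Pi(\psi)$ contains a cuspidal representation $\pi$ [M1, 2.2 and 2.3]. Take $\rho=1$, $a=b=n$ and $s_0=(n+1)/2$. Then $d(V^*,\pi)=0$, while Lemma 3.3.1 gives $d(V^*,\psi)=(n-1)/2$. So $N_\psi(s)$ vanishes at $s_0$ to order exactly $(n-1)/2$.

## References

[A] J. Arthur, *The endoscopic classification of representations*, AMS Colloq. Publ. 61, 2013.

[At] H. Atobe, *On the socles of certain parabolically induced representations of p-adic classical groups*, arXiv:2109.12819.

[BK] P. Baumann, J. Kamnitzer, *Preprojective algebras and MV polytopes*, Represent. Theory 16 (2012).

[BS] B. Bošnjak, A. Stadler, *Irreducibility of the parabolic induction of essentially Speh representations and a representation of Arthur type over a p-adic field*, arXiv:2504.01226.

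[D1] J. Droschl, *Poles of intertwining operators in terms of irreducible components of Lusztig's characteristic variety in type A*, arXiv:2508.13817.

[D2] J. Droschl, *Socle formulas and pole orders in type A via vanishing cycles*, arXiv:2612.02107.

[HLL] A. Hazeltine, B. Liu, C.-H. Lo, *The intersection of local Arthur packets for even orthogonal groups and applications*, arXiv:2609.27261.

[J] C. Jantzen, *Jacquet modules of p-adic general linear groups*, Represent. Theory 11 (2007).

[KKKO] S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, *Simplicity of heads and socles of tensor products*, Compos. Math. 151 (2015).

[KL] A. Kret, E. Lapid, *Jacquet modules of ladder representations*, C. R. Math. Acad. Sci. Paris 350 (2012).

[LM] E. Lapid, A. Mínguez, *On parabolic induction on inner forms of the general linear group over a non-archimedean local field*, Selecta Math. 22 (2016).

[L] C. Luo, *Casselman–Shahidi's conjecture on normalized intertwining operators for groups of classical type*, arXiv:2112.03531.

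[Mi] A. Mínguez, *Sur l'irréductibilité d'une induite parabolique*, J. Reine Angew. Math. 629 (2009).

[M1] C. Mœglin, *Holomorphie des opérateurs d'entrelacement normalisés à l'aide des paramètres d'Arthur*, Canad. J. Math. 62 (2010); arXiv:0801.3339.

[M2] C. Mœglin, *Image des opérateurs d'entrelacements normalisés et pôles des séries d'Eisenstein*, Adv. Math. 228 (2011); arXiv:0906.4421.

[MT] C. Mœglin, M. Tadić, *Construction of discrete series for classical p-adic groups*, J. Amer. Math. Soc. 15 (2002).

[MVW] C. Mœglin, M.-F. Vignéras, J.-L. Waldspurger, *Correspondances de Howe sur un corps p-adique*, Lecture Notes in Math. 1291, 1987.

[MW] C. Mœglin, J.-L. Waldspurger, *Le spectre résiduel de GL(n)*, Ann. Sci. École Norm. Sup. 22 (1989).

[S] F. Shahidi, *Fourier transforms of intertwining operators and Plancherel measures for GL(n)*, Amer. J. Math. 106 (1984).

[T] M. Tadić, *Structure arising from induction and Jacquet modules of representations of classical p-adic groups*, J. Algebra 177 (1995).

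[W] J.-L. Waldspurger, *La formule de Plancherel pour les groupes p-adiques (d'après Harish-Chandra)*, J. Inst. Math. Jussieu 2 (2003).

[Z] A. Zelevinsky, *Induced representations of reductive p-adic groups II*, Ann. Sci. École Norm. Sup. 13 (1980).
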